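\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kn}{\mathbb{K}_n}
\newcommand{\On}{\mathcal{O}_n}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sep}{Sep}

\begin{document}

\title[Discrete Tomography without Arrangements]{Discrete Tomography of
Planar Model Sets without Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baake, Gritzmann, Huck, Langfeld and Lord reduced the consistency,
reconstruction and uniqueness problems for cyclotomic model sets with
polyhedral windows to their anchored versions in polynomial time. We give a
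short direct proof, in which the relevant positions of the window are found
by solving linear systems of fixed size. The same tools solve their
decomposition and separation problems within the original time bounds.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{discrete tomography}, one tries to recover a finite point set from
its \emph{$X$-rays}, which count its points on the lines of a few given
directions. For a crystal, the unknown set is part of a lattice. For a
quasicrystal, it is part of a \emph{model set}, whose points are selected
from a $\Z$-module by the condition that their images in an internal space
$\R^d$ fall into a \emph{window} $W$. The shape of the window is known in
advance, but its position is not, and neither is the position of the module.
One thus faces a continuum of possible ground sets.

Baake, Gritzmann, Huck, Langfeld \& Lord (2006) overcame this difficulty for
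\emph{cyclotomic} model sets with polyhedral windows. They showed that
consistency, reconstruction and uniqueness reduce to polynomially many
\emph{anchored} problems, in which a finite ground set is prescribed. Their
proof passes through two auxiliary problems. The \emph{decomposition problem}
locates the module. It is solved by a subgroup index argument for modules
over the integers of the maximal real subfield. The \emph{separation problem}
locates the window. It is solved by the algorithm of Edelsbrunner {\it et
al.} (1986) for constructing hyperplane arrangements, whose analysis rests on
the zone theorem; see also Edelsbrunner {\it et al.} (1993).

Separability is studied further by Lord (2006), and decomposition for general
modules by Gritzmann \& Langfeld (2008). For Penrose and icosahedral model
sets, see Baake \& Huck (2007) and Huck (2009); a later account of the
subject is Grimm {\it et al.} (2017).

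The purpose of this paper is to show that the reduction needs neither
auxiliary problem. Suppose that $F$ is a solution. Any one point of $F$ fixes
the position of the module. Now move the window so that it contains the image
of $F$ with the \emph{largest possible margin}. This is a linear program in
$d+1$ unknowns, so an optimal position is determined by at most $d+1$ of its
constraints, each of which involves one point of $F$ and one facet of $W$. We
do not know $F$, but its points are among the crossings of the given lines,
and we can try all choices. For the Ammann--Beenker, T\"ubingen triangle and
shield tilings, one has $d=2$ and solves systems of at most three linear
equations.

We also reprove the decomposition and separation theorems with their original
running times. For separation, the search just described would be too slow by
one power of the input size. We therefore use it only to compute one margin
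that serves all separable sets at once. Once this margin is fixed, $d$
equations suffice. In this way, Gaussian elimination takes the place of the
arrangement algorithm, and a common denominator of one rational matrix takes
the place of the module theory.

The theorems are those of Baake {\it et al.} (2006), and the tools are
classical. For the use of linear programming in containment problems, see
Gritzmann \& Klee (1994); for the role of $d+1$ contact points in optimal
containment, see Brandenberg \& K\"onig (2013). Reducing the translates of a
planar shape to finitely many canonical ones is common in computational
geometry; compare Chazelle \& Lee (1986) and Jang \& Choi (2014), who work
with arrangements. Expressing strict inequalities through a margin variable
is standard as well. Our contribution is the shorter route.

\vskip .2cm
Sections~\ref{sec:alg} and~\ref{sec:model} supply what is needed about
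cyclotomic fields and model sets. Section~\ref{sec:problems} states the
problems and the results, and Section~\ref{sec:proofs} contains the proofs. A
reader who only wants the reduction may skip Sections~\ref{sec:dec}
and~\ref{sec:sep}.

\section{Algebraic Preliminaries and Notation}\label{sec:alg}

We identify $\mathbb{C}$ with $\R^2$. Fix $n\geq 3$ and a primitive $n$th
root of unity $\zeta_n$, and put
\[
\Kn=\Q(\zeta_n),\qquad \On=\Z[\zeta_n].
\]
Since $\bar\zeta_n=\zeta_n^{-1}$, the field $\Kn$ is closed under complex
conjugation. The minimal polynomial of $\zeta_n$ is monic, has integer
coefficients and has degree $\phi(n)$, where $\phi$ is Euler's function; see
Chapter~2 of Washington (1997). Hence
$1,\zeta_n,\dots,\zeta_n^{\phi(n)-1}$ is a $\Q$-basis of $\Kn$, and $\On$
consists of the elements with integer coordinates. We always represent
elements of $\Kn$ in this basis. A fixed $\Q$-linear map from $\Kn$ to $\Kn$
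or to a Euclidean space is then a fixed matrix, and is evaluated in $O(1)$
arithmetic operations.

\begin{lemma}\label{lem:cross}
Let $o_1,o_2\in\On\setminus\{0\}$ be fixed and non-parallel. There is a
positive integer $N$ such that, for all $x,y\in\On$, the lines $x+\R o_1$ and
$y+\R o_2$ meet in a point of $\frac1N\On$. Its coordinates can be computed
in $O(1)$ operations.
\end{lemma}

\begin{proof}
The point is $x+\pi(y-x)$, where
\[
\pi(z)=\frac{z\bar o_2-\bar z o_2}{o_1\bar o_2-\bar o_1o_2}\;o_1
\]
is the projection onto $\R o_1$ along $\R o_2$. The formula shows that $\pi$
maps $\Kn$ into itself, so it acts there by a rational matrix. Let $N$ be a
common denominator of the entries.
\end{proof}

This is a compressed form of the use of Cramer's rule in Baake {\it et al.}
(2006).

\section{Cyclotomic Model Sets}\label{sec:model}

Put $d=\phi(n)-2$. Choose one automorphism from each complex conjugate pair
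of automorphisms of $\Kn$, say
$\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_{\phi(n)/2}$. The \emph{star map}
is
\[
\Kn\longrightarrow\R^d,\qquad
z\longmapsto z^\star=\big(\sigma_2(z),\dots,\sigma_{\phi(n)/2}(z)\big).
\]
We shall only use that it is $\Q$-linear. Throughout, the window is a
polyhedron $W=\{x\in\R^d\mid Ax\leq b\}$, where $A$ has non-zero rows
$a_1^T,\dots,a_l^T$. Its interior is $W^\circ=\{x\mid Ax<b\}$. The lattice
cases $n\in\{3,4,6\}$ are included, with $d=l=0$ and $W^\circ=\{0\}$.

\begin{definition}
A \emph{$W^\circ$-set} is a cyclotomic model set of the form
\[
\varLambda_n(t,\tau+W^\circ)=t+\{z\in\On\mid z^\star\in\tau+W^\circ\},
\qquad t\in\R^2,\ \tau\in\R^d.
\]
A finite set is \emph{admissible} if it is contained in some $W^\circ$-set.
\end{definition}

\begin{lemma}\label{lem:anchor}
Let $g\in\Kn$. For every $\tau\in\R^d$, the set
\[
\varLambda_{g,\tau}:=\{z\in g+\On\mid z^\star\in\tau+W^\circ\}
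\]
is a $W^\circ$-set, and every $W^\circ$-set containing $g$ has this form.
\end{lemma}

\begin{proof}
By additivity of the star map,
$\varLambda_{g,\tau}=\varLambda_n(g,\tau-g^\star+W^\circ)$. If
$g\in\varLambda_n(t,\tau+W^\circ)$, then $t\in g+\On\subset\Kn$, and hence
$\varLambda_n(t,\tau+W^\circ)=\varLambda_{g,\tau+t^\star}$.
\end{proof}

\section{Discrete Tomography of Cyclotomic Model Sets: Problems and Results}
\label{sec:problems}

\subsection{The Three Tomographic Problems}

Let $o_1,\dots,o_m\in\On\setminus\{0\}$ be pairwise non-parallel, where
$m\geq2$. These directions, like $n$, the star map and $W$, are fixed. The
\emph{$X$-ray} $X_{o_i}F$ of a finite set $F\subset\R^2$ assigns the number
$\card(F\cap\ell)$ to each line $\ell$ parallel to $o_i$.

The \emph{data} are finitely supported functions $p_1,\dots,p_m$ with
non-negative integer values, where $p_i$ is defined on the lines parallel to
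$o_i$. Each line of $\supp(p_i)$ is given as $x+\R o_i$ with $x\in\On$. We
write $s=\max_i\card(\supp(p_i))$, and say that $F$ \emph{fits} the data if
$X_{o_i}F=p_i$ for all $i$.

\begin{definition}\label{def:problems}
We consider the following problems.
\begin{quote}
{\sc Consistency}.\\
Given the data, decide whether some admissible set fits them.
\end{quote}
\begin{quote}
{\sc Reconstruction}.\\
Given the data, find an admissible set that fits them, or report that there
is none.
\end{quote}
\begin{quote}
{\sc Uniqueness}.\\
Given an admissible set $F_0$, decide whether some admissible set other than
$F_0$ fits the data $p_i=X_{o_i}F_0$.
\end{quote}
In the \emph{anchored} version of each problem, a finite set $S\subset\R^2$
is added to the input, and the set sought must be contained in $S$ instead of
being admissible.
\end{definition}

\begin{remark}
Admissibility is invariant under translations, so we take $F_0$ to be given
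as a subset of $\On$. Its $X$-rays are computed by comparing its points in
pairs. Baake {\it et al.} (2006) write out the anchored version only for {\sc
Consistency}. For {\sc Uniqueness}, their reduction, like ours, produces
ground sets $S$ that need not contain $F_0$, and
Definition~\ref{def:problems} allows for this.
\end{remark}

\subsection{Decomposition and Separation}

The \emph{grid} of the data is
\[
G=\bigcap_{i=1}^m\ \bigcup_{\ell\in\supp(p_i)}\ell .
\]

\begin{definition}
The two auxiliary problems are the following.
\begin{quote}
{\sc Decomposition}.\\
Given the data, partition $G$ into its classes modulo $\On$.
\end{quote}
\begin{quote}
{\sc Separation}.\\
Given $U\subset\R^d$ and a finite set $P\subset\R^d$, list
$\Sep_U(P)=\{P\cap(\tau+U)\mid\tau\in\R^d\}$.
\end{quote}
\end{definition}

\subsection{Algorithmic Results}

We work in the real RAM model. Arithmetic operations, comparisons and tests
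of coordinates for integrality have unit cost, as in the algorithms of Baake
{\it et al.} (2006). The three theorems carry the same numbers as in the
arXiv version of that paper. The second includes the dependence on $l$ given
in Theorem~5 there.

\begin{theorem}\label{thm:dec}
{\sc Decomposition} can be solved in $O(s^2)$ operations. The number of
classes is bounded in terms of $n$, $o_1$ and $o_2$ alone.
\end{theorem}

\begin{theorem}\label{thm:sep}
Fix any dimension $d$. Let $U=\{x\in\R^d\mid Ax<b\}$ be given by $l\geq1$
inequalities, and let $P\subset\R^d$ have $q\geq1$ points. Then $\Sep_U(P)$
has $O((lq)^d)$ members, and they can be listed, each with a translation
vector, in $O((lq)^{d+1})$ operations. In particular, for fixed $W$, one can
compute $\Sep_{W^\circ}(P)$ in $O(q^{d+1})$ operations.
\end{theorem}

\begin{theorem}\label{thm:main}
Each of {\sc Consistency}, {\sc Reconstruction} and {\sc Uniqueness} can be
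solved with polynomially many operations and polynomially many calls to an
oracle for its anchored version, on ground sets of at most $s^2$ points.
\end{theorem}

\begin{corollary}\label{cor:two}
For $m=2$, all three problems can be solved in polynomial time.
\end{corollary}

\section{Analysis of the Problems and Proofs}\label{sec:proofs}

\subsection{Basic Points}

For $v\in\R^d$ and $1\leq j\leq l$, consider the affine function
$f_{j,v}(\tau)=b_j-a_j^T(v-\tau)$. For $U=\{x\mid Ax<b\}$, and so in
particular for $U=W^\circ$, one has
\begin{equation}\label{eq:slack}
v\in\tau+U\quad\Longleftrightarrow\quad f_{j,v}(\tau)>0\ \text{ for all }j.
\end{equation}
All our searches for $\tau$ are of the following kind.

\begin{definition}
Let $E$ be a non-empty finite list of linear equations, not necessarily
homogeneous, in $k$ real unknowns. For each solvable subsystem of at most $k$
equations, including the empty one, choose one solution. The chosen points
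form a set of \emph{basic points} of $E$.
\end{definition}

For fixed $k$, there are $O(\card(E)^k)$ such subsystems, and Gaussian
elimination treats each of them in $O(1)$ operations. The next lemma is the
familiar fact that a linear program attains its optimum on a minimal face;
{\it cf.} Chapter~8 of Schrijver (1986). We include its proof.

\begin{lemma}\label{lem:basic}
Let $B$ be a set of basic points of $E$. Let $Q\subset\R^k$ be defined by
taking some equations of $E$ and replacing each equality sign by $\leq$ or
$\geq$. If a linear function $h$ is bounded above on $Q$, then for every
$x\in Q$ there is a point $x'\in B\cap Q$ with $h(x')\geq h(x)$.
\end{lemma}

\begin{proof}
Among the points $y\in Q$ with $h(y)\geq h(x)$, choose one at which as many
inequalities as possible are tight. The corresponding equations define an
affine subspace $L$. At most $k$ of them suffice to define $L$, so $L$
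contains a point $x'\in B$.

Let $u$ be parallel to $L$ with $h(u)\geq0$. The ray $y+\R_{\geq0}u$ stays in
$Q$, since a further inequality would be tight at its exit point. As $h$ is
bounded above on $Q$, this forces $h(u)=0$, and the same argument then
applies to $-u$. Thus $L\subset Q$ and $h$ is constant on $L$, so $x'$ is as
required.
\end{proof}

\subsection{Tractability of Decomposition}\label{sec:dec}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
\textit{Step 1:} Sort the parallel lines of each support by position, in
$O(s^2)$ operations. For $\ell\in\supp(p_1)$ and $i\geq2$, the lines of
$\supp(p_i)$ cross $\ell$ in this order or its reverse. Merging these $m-1$
sorted lists of crossings gives their common points, that is, $G\cap\ell$, in
$O(s)$ operations. With Lemma~\ref{lem:cross}, we obtain the coordinates of
the at most $s^2$ points of $G$ in $O(s^2)$ operations.

\textit{Step 2:} Run through $G$ and compare each point with one
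representative of each class found so far, by testing whether their
difference has integer coordinates. Since $G\subset\frac1N\On$, there are at
most $N^{\phi(n)}$ classes. Each point therefore costs $O(1)$ operations.
\end{proof}

\subsection{Tractability of Separation}\label{sec:sep}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $f$ range over the $lq$ functions $f_{j,v}$ with $v\in P$.

\textit{Step 1:} Compute basic points $(\tau,\varepsilon)\in\R^{d+1}$ of the
list of all equations $f(\tau)=0$ and $f(\tau)=\varepsilon$, together with
$\varepsilon=1$. Let $\delta$ be the least positive value of $\varepsilon$
among these points. It exists because of the equation $\varepsilon=1$.

\textit{Step 2:} Compute basic points $\tau\in\R^d$ of the list of all
equations $f(\tau)=0$ and $f(\tau)=\delta$. For each of them, output $\tau$
and $P\cap(\tau+U)$.

Step~1 treats $O((lq)^{d+1})$ subsystems at cost $O(1)$ each, and Step~2
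treats $O((lq)^d)$ subsystems at cost $O(lq)$ each. Repetitions are
suppressed by storing the incidence vectors of the sets as paths in a binary
tree, at cost $O(q)$ each.

It remains to show that every set $P\cap(\tau_0+U)$ is found. Consider the
system
\begin{equation}\label{eq:pattern}
f(\tau)\geq\varepsilon\ \text{ if }f(\tau_0)>0,\qquad
f(\tau)\leq0\ \text{ if }f(\tau_0)\leq0 .
\end{equation}
It holds at $(\tau_0,\varepsilon)$ for small $\varepsilon>0$. Add the
constraint $\varepsilon\leq1$ and apply Lemma~\ref{lem:basic} with
$h=\varepsilon$. This shows that \eqref{eq:pattern} holds at a basic point of
Step~1 with $\varepsilon>0$, hence with $\varepsilon\geq\delta$. So
\eqref{eq:pattern} remains solvable when $\varepsilon$ is fixed at $\delta$.
By Lemma~\ref{lem:basic} with $h=0$, some basic point $\tau$ of Step~2 is
then a solution. The same functions $f$ are positive at $\tau$ and at
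$\tau_0$, and \eqref{eq:slack} gives $P\cap(\tau+U)=P\cap(\tau_0+U)$.
\end{proof}

\begin{remark}
Baake {\it et al.} (2006) note that their separation theorem has an analogue
for semialgebraic windows. The argument above relies on linearity and does
not address that extension.
\end{remark}

\subsection{Tractability of Consistency, Reconstruction and Uniqueness}

The following proof uses only the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all $p_i$ vanish, the empty set is the only solution. Otherwise, proceed
as follows.

\textit{Step 1:} Compute the set $C$ of points at which a line of
$\supp(p_1)$ meets a line of $\supp(p_2)$. One has $\card(C)\leq s^2$, and
$C\subset\Kn$ by Lemma~\ref{lem:cross}.

\textit{Step 2:} Compute a set $B\subset\R^{d+1}$ of basic points of the
equations
\[
f_{j,z^\star}(\tau)=\varepsilon\quad(1\leq j\leq l,\ z\in C),
\qquad\varepsilon=1 .
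\]

\textit{Step 3:} For each $g\in C$ and each $(\tau,\varepsilon)\in B$, call
the oracle with $S=C\cap\varLambda_{g,\tau}$. Answer affirmatively if and
only if some call does. For {\sc Reconstruction}, return the set found by
that call.

There are $O(s^{2d+4})$ calls, and each $S$ is computed from the definition
of $\varLambda_{g,\tau}$ in $O(s^2)$ operations. By Lemma~\ref{lem:anchor},
every subset of such an $S$ is admissible.

Conversely, let $F$ be admissible and fit the data. Then
$\varnothing\neq F\subset C$. Choose $g\in F$. By Lemma~\ref{lem:anchor}, one
has $F\subset\varLambda_{g,\tau_0}$ for some $\tau_0$. By \eqref{eq:slack},
the system
\[
f_{j,z^\star}(\tau)\geq\varepsilon\quad(1\leq j\leq l,\ z\in F),
\qquad\varepsilon\leq1
\]
holds at $(\tau_0,\varepsilon)$ for small $\varepsilon>0$.
Lemma~\ref{lem:basic} with $h=\varepsilon$ yields a solution
$(\tau,\varepsilon)\in B$ with $\varepsilon>0$. By \eqref{eq:slack} again,
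$F\subset C\cap\varLambda_{g,\tau}$.

Hence a set that fits the data is admissible if and only if it lies in one of
the sets $S$ of Step~3. This proves correctness for all three problems.
\end{proof}

\begin{remark}
Theorems~\ref{thm:dec} and~\ref{thm:sep} lower the number of calls to
$O(s^{2d})$, which is the number made by the original algorithm. Indeed, by
Lemma~\ref{lem:anchor}, it suffices to use the sets
$G\cap\varLambda_{g,\tau}$ with one $g$ from each class of $G$ and one $\tau$
for each member of $\Sep_{W^\circ}(G^\star)$.
\end{remark}

Finally, we recall the standard flow argument for two directions; {\it cf.}
Slump \& Gerbrands (1982).

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We have to solve the anchored problems for $S\subset C$. Join a source to
each $\ell\in\supp(p_1)$ by an arc of capacity $p_1(\ell)$, and each
$\ell'\in\supp(p_2)$ to a sink by an arc of capacity $p_2(\ell')$. Join
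$\ell$ to $\ell'$ by an arc of capacity $1$ if these lines meet in $S$. The
subsets of $S$ that fit the data correspond to the integral flows that
saturate all arcs at the source and at the sink.

For integer capacities, the augmenting path method finds an integral maximum
flow, and each augmentation takes linear time and raises the value by at
least $1$ (Ford \& Fulkerson, 1962). Here the value is at most $s^2$, which
settles {\sc Consistency} and {\sc Reconstruction}. For {\sc Uniqueness}, a
set with the same $X$-rays as $F_0$ has the same cardinality, so it differs
from $F_0$ exactly when it omits a point of $F_0$. It thus suffices to test
consistency on $S\setminus\{z\}$ for each $z\in F_0$.
\end{proof}

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Baake, M., Gritzmann, P., Huck, C., Langfeld, B. \& Lord, K. (2006). Discrete
tomography of planar model sets. {\it Acta Cryst.} A{\bf 62}, 419--433;
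arXiv:math/0609393.

Baake, M. \& Huck, C. (2007). Discrete tomography of Penrose model sets. {\it
Philos. Mag.} {\bf 87}, 2839--2846; arXiv:math-ph/0610056.

Brandenberg, R. \& K\"onig, S. (2013). No dimension-independent core-sets for
containment under homothetics. {\it Discrete Comput. Geom.} {\bf 49}, 3--21;
arXiv:1010.4229.

Chazelle, B. \& Lee, D. T. (1986). On a circle placement problem. {\it
Computing} {\bf 36}, 1--16.

Edelsbrunner, H., O'Rourke, J. \& Seidel, R. (1986). Constructing
arrangements of lines and hyperplanes with applications. {\it SIAM J.
Comput.} {\bf 15}, 341--363.

Edelsbrunner, H., Seidel, R. \& Sharir, M. (1993). On the zone theorem for
hyperplane arrangements. {\it SIAM J. Comput.} {\bf 22}, 418--429.

Ford, L. R. \& Fulkerson, D. R. (1962). {\it Flows in Networks}. Princeton
University Press.

Grimm, U., Gritzmann, P. \& Huck, C. (2017). Discrete tomography of model
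sets: reconstruction and uniqueness. In {\it Aperiodic Order}, Vol.~2, edited
by M. Baake \& U. Grimm. Cambridge University Press.

Gritzmann, P. \& Klee, V. (1994). On the complexity of some basic problems in
computational convexity: I.~Containment problems. {\it Discrete Math.} {\bf
136}, 129--174.

Gritzmann, P. \& Langfeld, B. (2008). On the index of Siegel grids and its
application to the tomography of quasicrystals. {\it European J. Combin.}
{\bf 29}, 1894--1909.

Huck, C. (2009). Discrete tomography of icosahedral model sets. {\it Acta
Cryst.} A{\bf 65}, 240--248; arXiv:0705.3005.

Jang, D.-S. \& Choi, H.-L. (2014). Discretization of planar geometric cover
problems. arXiv:1411.6810.

Lord, K. (2006). {\it Discrete Tomography, the Instability of Point X-Rays
and Separability Problems for Aperiodic Quasicrystals}. Dissertation,
Technische Universit\"at M\"unchen.

Schrijver, A. (1986). {\it Theory of Linear and Integer Programming}.
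Chichester: Wiley.

Slump, C. H. \& Gerbrands, J. J. (1982). A network flow approach to
reconstruction of the left ventricle from two projections. {\it Comput.
Graphics Image Process.} {\bf 18}, 18--36.

Washington, L. C. (1997). {\it Introduction to Cyclotomic Fields}, 2nd ed.
New York: Springer.

\endgroup

\end{document}
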